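\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\scal}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\zeroun}{\left]0,1\right[}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\sffamily A Short Convergence Proof for Relaxed Compositions\\
of Averaged Nonexpansive Operators}
\author{Claude}
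\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The theorem of Combettes and Yamada on inexact, overrelaxed iterations
of compositions of averaged operators is given a short, self-contained
proof. All its assertions are read off a single descent inequality,
which also bounds the series involved explicitly. The averagedness
constant of a composition is obtained as a by-product.
\end{abstract}

\section{Introduction}

Averaged operators go back to \cite{Bail78}. They have become a common
language for projection, proximal, and splitting methods; accounts can
be found in \cite{Livre2,Cegi12,Opti04}.

\begin{definition}
\label{d:1}
Given $\alpha\in\zeroun$, a self-map $T$ of a real Hilbert space is
called $\alpha$-averaged when $T=(1-\alpha)\Id+\alpha R$ for some
nonexpansive (1-Lipschitz) self-map $R$. Such a $T$ is itself
nonexpansive.
\end{definition}

Many algorithms apply, at each iteration, $m$ averaged operators in
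succession, each with an error, and then relax the result. This scheme
was analyzed in \cite{Opti04} for relaxation parameters at most $1$.
Combettes and Yamada \cite[Theorem~3.5]{Comb15} allowed for
overrelaxation, and their result was later extended to iterations with
memory \cite{Comb17} and to variable metrics \cite{Glau19}. The proofs
in \cite{Comb15,Glau19} make two passes. The first one treats the
composition as a single averaged operator, by means of a composition
theorem, and controls its residual. The second one splits the
composition again to control the residuals of the factors, and uses the
outcome of the first pass as an error term. Convergence is then drawn
from the theory of quasi-Fej\'er sequences.

We show that one pass is enough. In Section~\ref{sec:2}, an exact
relaxed step is estimated directly in terms of the factors. In
Section~\ref{sec:3}, the errors are absorbed by adding their tail sum to
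the distance to a solution before squaring. This produces inequality
\eqref{e:key}, from which the whole theorem follows. No result on
averaged operators or on quasi-Fej\'er sequences is assumed.

In what follows, $\scal{\cdot}{\cdot}$, $\|\cdot\|$, and $\Id$ are the
scalar product, the norm, and the identity of a real Hilbert space
$\HH$. The fixed points of an operator $T$ form the set $\Fix T$. A set
$S\subset\HH$ has interior $\inte S$ and distance function $d_S$.

\section{Compositions of averaged operators}
\label{sec:2}

Expanding the squares shows that, for all $u,r\in\HH$ and
$\lambda\in\RR$,
\begin{equation}
\label{e:id}
\|u\|^2-\|u-\lambda r\|^2
=\lambda\big(\|u\|^2-\|u-r\|^2-(\lambda-1)\|r\|^2\big).
\end{equation}
We apply this identity first to each factor and then to the relaxation.

\begin{proposition}
\label{p:1}
For $1\leq i\leq m$, let $\alpha_i\in\zeroun$ and let
$T_i\colon\HH\to\HH$ be $\alpha_i$-averaged. Write $T=T_1\cdots T_m$ and
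$T_{i+}=T_{i+1}\cdots T_m$, with $T_{m+}=\Id$. Fix $x,y\in\HH$ and
$\lambda>0$, and put $r=(\Id-T)y-(\Id-T)x$,
\begin{equation}
\kappa=\sum_{i=1}^m\frac{\alpha_i}{1-\alpha_i},\quad\text{and}\quad
q=\sum_{i=1}^m\frac{1-\alpha_i}{\alpha_i}
\|(\Id-T_i)T_{i+}y-(\Id-T_i)T_{i+}x\|^2.
\end{equation}
Then
\begin{equation}
\label{e:step}
\|r\|^2\leq\kappa q\quad\text{and}\quad
\|y-x\|^2-\|y-x-\lambda r\|^2\geq
\lambda\big(q-(\lambda-1)\|r\|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $u_0=Ty-Tx$ and, for $1\leq i\leq m$, $u_i=T_{i+}y-T_{i+}x$ and
$r_i=u_i-u_{i-1}$. Then $r=\sum_ir_i$ and
$q=\sum_i(1/\alpha_i-1)\|r_i\|^2$, so the Cauchy--Schwarz inequality
gives $\|r\|^2\leq(\sum_i\|r_i\|)^2\leq\kappa q$.

By Definition~\ref{d:1}, $\Id-(\Id-T_i)/\alpha_i$ is nonexpansive.
Evaluating it at $T_{i+}y$ and $T_{i+}x$ gives
$\|u_i-r_i/\alpha_i\|\leq\|u_i\|$. By \eqref{e:id} with parameter
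$1/\alpha_i$, this means that
\begin{equation}
\|u_i\|^2-\|u_{i-1}\|^2\geq(1/\alpha_i-1)\|r_i\|^2.
\end{equation}
Summing over $i$, we get $\|y-x\|^2-\|y-x-r\|^2\geq q$. It remains to
insert this in \eqref{e:id} with $u=y-x$.
\end{proof}

\begin{remark}
\label{r:1}
Put $\phi=\kappa/(1+\kappa)$. For $\lambda=1/\phi=1+1/\kappa$,
\eqref{e:step} shows that $\Id-(\Id-T)/\phi$ is nonexpansive, that is,
$T$ is $\phi$-averaged. We shall not need this fact. It is due to Ogura
and Yamada \cite[Theorem~3(b)]{Ogur02} for $m=2$ and to Cegielski
\cite[Section~2.2]{Cegi12} in general. In
\cite[Proposition~2.5]{Comb15} and \cite[Theorem~2.7]{Bart22} it is
derived from the case $m=2$ by induction.

The devices in the above proof are not new. Telescoping along the
factors appears in \cite{Opti04}, in \cite[Proposition~4.6]{Cegi14}, and
in the second pass of \cite{Comb15}. Combined with an unweighted
Cauchy--Schwarz inequality, it yields the coarser constant of
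\cite[Lemma~2.2(iii)]{Opti04}. What matters here is that $q$ is kept in
\eqref{e:step} through the relaxation, instead of being replaced by its
lower bound $\|r\|^2/\kappa$.
\end{remark}

\section{Convergence of the algorithm}
\label{sec:3}

The next statement is \cite[Theorem~3.5]{Comb15}, with explicit bounds
and with the slightly wider relaxation range of \cite{Glau19}; see
Remark~\ref{r:2}.

\begin{theorem}
\label{t:1}
Fix $\varepsilon\in\zeroun$, an integer $m\geq 1$, and $x_0\in\HH$. For
$1\leq i\leq m$ and $n\in\NN$, take $\alpha_{i,n}\in\zeroun$, an
$\alpha_{i,n}$-averaged operator $T_{i,n}\colon\HH\to\HH$, and a vector
$e_{i,n}\in\HH$. Write $T_n=T_{1,n}\cdots T_{m,n}$ and
$T_{i+,n}=T_{i+1,n}\cdots T_{m,n}$, with $T_{m+,n}=\Id$. Choose
\begin{equation}
\label{e:lambda}
\lambda_n\in\left]0,\varepsilon+\frac{1-\varepsilon}{\phi_n}\right],
\quad\text{where}\quad
\phi_n=\frac{1}{1+1/\kappa_n}\quad\text{and}\quad
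\kappa_n=\sum_{i=1}^m\frac{\alpha_{i,n}}{1-\alpha_{i,n}},
\end{equation}
and iterate
\begin{equation}
\label{e:algo}
x_{n+1}=x_n+\lambda_n\Big(T_{1,n}\big(T_{2,n}(\cdots
(T_{m,n}x_n+e_{m,n})\cdots)+e_{2,n}\big)+e_{1,n}-x_n\Big).
\end{equation}
Assume that
\begin{equation}
S=\bigcap_{n\in\NN}\Fix T_n\neq\varnothing\quad\text{and}\quad
\eta=\sum_{n\in\NN}\sum_{i=1}^m\lambda_n\|e_{i,n}\|<+\infty.
\end{equation}
Then:
\begin{enumerate}
\item
\label{t:1i}
For every $x\in S$,
$\sum_{n\in\NN}\lambda_n(1/\phi_n-\lambda_n)\|T_nx_n-x_n\|^2
\leq(\|x_0-x\|+\eta)^2$.
\item
\label{t:1ii}
For every $x\in S$,
\[
\sum_{n\in\NN}\lambda_n\sum_{i=1}^m\frac{1-\alpha_{i,n}}{\alpha_{i,n}}
\|(\Id-T_{i,n})T_{i+,n}x_n-(\Id-T_{i,n})T_{i+,n}x\|^2
\leq\frac{(\|x_0-x\|+\eta)^2}{\varepsilon}.
\]
\item
\label{t:1iii}
The sequence $(x_n)_{n\in\NN}$ has a weak limit in $S$ exactly when all
its weak sequential cluster points lie in $S$. If moreover
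$\inte S\neq\varnothing$, this limit is a strong one.
\item
\label{t:1iv}
The sequence $(x_n)_{n\in\NN}$ has a strong limit in $S$ exactly when
$\varliminf d_S(x_n)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n\in\NN$ and $x\in S$. Denote by $q_n(x)$ the inner sum in
\ref{t:1ii}, and put
\begin{equation}
r_n=x_n-T_nx_n,\quad z_n=x_n-\lambda_nr_n,\quad\text{and}\quad
\Delta_n(x)=\|x_n-x\|^2-\|z_n-x\|^2.
\end{equation}
Since $T_nx=x$, Proposition~\ref{p:1} with $y=x_n$ gives
$\|r_n\|^2\leq\kappa_nq_n(x)$ and
$\Delta_n(x)\geq\lambda_n(q_n(x)-(\lambda_n-1)\|r_n\|^2)$. The upper
bound in \eqref{e:lambda} reads
$\lambda_n-1\leq(1-\varepsilon)/\kappa_n$, whence
$(\lambda_n-1)\|r_n\|^2\leq(1-\varepsilon)q_n(x)$. Eliminating either
$q_n(x)$ or $\|r_n\|^2$, we obtain
\begin{equation}
\label{e:lower}
\Delta_n(x)\geq\lambda_n(1/\phi_n-\lambda_n)\|r_n\|^2
\quad\text{and}\quad
\Delta_n(x)\geq\varepsilon\lambda_nq_n(x)\geq 0.
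\end{equation}
Next, put $\eta_n=\sum_{k\geq n}\sum_{i=1}^m\lambda_k\|e_{i,k}\|$ and
$\sigma_n(x)=\|x_n-x\|+\eta_n$. Note that $\eta_0=\eta$ and
$\eta_n\to 0$. Applying
$\|T_{i,n}v+e_{i,n}-T_{i,n}w\|\leq\|v-w\|+\|e_{i,n}\|$ to each layer of
\eqref{e:algo}, we find
\begin{equation}
\label{e:err}
\|x_{n+1}-z_n\|\leq\lambda_n\sum_{i=1}^m\|e_{i,n}\|=\eta_n-\eta_{n+1}.
\end{equation}
Hence $\sigma_{n+1}(x)\leq\|z_n-x\|+\eta_n$. We square this, and use
$\|z_n-x\|\leq\|x_n-x\|$ in the cross term, to get
\begin{equation}
\label{e:key}
\sigma_{n+1}(x)^2\leq\sigma_n(x)^2-\Delta_n(x).
\end{equation}
Thus $(\sigma_n(x))_{n\in\NN}$ is nonincreasing and
$\sum_{n\in\NN}\Delta_n(x)\leq\sigma_0(x)^2$.

\ref{t:1i}--\ref{t:1ii}: Sum the two inequalities in \eqref{e:lower}
over $n$.

\ref{t:1iii}: Necessity is clear. For every $x\in S$,
$\|x_n-x\|=\sigma_n(x)-\eta_n$ converges, so $(x_n)_{n\in\NN}$ is
bounded. If $y$ and $y'$ are weak sequential cluster points in $S$, then
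$2\scal{x_n}{y-y'}=\|x_n-y'\|^2-\|x_n-y\|^2+\|y\|^2-\|y'\|^2$ converges.
Its limit equals both $2\scal{y}{y-y'}$ and $2\scal{y'}{y-y'}$, so
$y=y'$. Sufficiency follows, as a bounded sequence with only one weak
sequential cluster point converges weakly to it.

Now let $S$ contain the closed ball of center $x$ and radius $\rho>0$.
Whenever $\|u\|\leq\rho$, we have
$0\leq\Delta_n(x+u)=\Delta_n(x)-2\scal{x_n-z_n}{u}$. Therefore
$2\rho\|x_n-z_n\|\leq\Delta_n(x)$. Together with \eqref{e:err}, this
gives $\sum_{n\in\NN}\|x_{n+1}-x_n\|<+\infty$, so $(x_n)_{n\in\NN}$
converges strongly.

\ref{t:1iv}: Necessity is clear. For $k,l\geq n$ and $x\in S$, we have
$\|x_k-x_l\|\leq\sigma_k(x)+\sigma_l(x)\leq 2\sigma_n(x)$. Taking the
infimum over $x$ gives $\|x_k-x_l\|\leq 2(d_S(x_n)+\eta_n)$. If
$\varliminf d_S(x_n)=0$, then $(x_n)_{n\in\NN}$ is therefore a Cauchy
sequence, and its limit is at distance $0$ from $S$. Finally, $S$ is
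closed because each $T_n$ is continuous.
\end{proof}

\begin{remark}
\label{r:2}
In \cite[Theorem~3.5]{Comb15}, it is assumed that $\varepsilon<1/2$,
$m\geq 2$, and
\begin{equation}
0<\lambda_n\leq\frac{(1-\varepsilon)(1+\varepsilon\phi_n)}{\phi_n}
=\varepsilon+\frac{1-\varepsilon}{\phi_n}-\varepsilon^2,
\end{equation}
which implies \eqref{e:lambda}. The conclusions there are the finiteness
of the series in \ref{t:1i}, the finiteness of each of the $m$ series
that make up \ref{t:1ii}, and assertions \ref{t:1iii} and \ref{t:1iv}.
That theorem is thus contained in Theorem~\ref{t:1}, and the present
proof can serve as the basis for the forward-backward results of
\cite[Section~4]{Comb15}. The proof of \ref{t:1i}, \ref{t:1iii}, and
\ref{t:1iv} remains valid for $\varepsilon=0$, that is, for all
$\lambda_n\in\left]0,1/\phi_n\right]$.
\end{remark}

\begin{remark}
The closest earlier proofs are the original one in \cite{Comb15} and
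that of \cite[Theorem~1]{Glau19}, which follows the same plan. The
latter covers variable metrics and any averagedness constant of $T_n$,
neither of which is considered here. The comparison is as follows.
\begin{enumerate}
\item
Both proofs invoke a composition theorem (see Remark~\ref{r:1}) and
rewrite \eqref{e:algo} as a Krasnosel'ski\u{\i}--Mann iteration of
auxiliary nonexpansive operators. Neither step occurs above.
\item
Both prove Theorem~\ref{t:1}\ref{t:1i} first, and feed it into a second
recursion to reach Theorem~\ref{t:1}\ref{t:1ii}. Above, the two
assertions are two lower bounds on the same number $\Delta_n(x)$. A
third lower bound on it settles the case $\inte S\neq\varnothing$.
\item
Both need one perturbed recursion to prove boundedness, and then two
more for the squared distances, each handled by a lemma on real
sequences such as \cite[Lemma~2.2.2]{Poly87}. All three are replaced by
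\eqref{e:key}, which has no error term. Adding a tail sum to restore
monotonicity is the usual way of proving such lemmas. Doing so before
squaring removes the need for a prior bound on the iterates.
\item
Both cite three convergence theorems for quasi-Fej\'er sequences. The
short arguments given instead for
Theorem~\ref{t:1}\ref{t:1iii}--\ref{t:1iv} are classical. The uniqueness
of the cluster point goes back to Opial \cite{Opia67}, and the two
strong convergence arguments are adapted from the theory of Fej\'er
sequences; see \cite[Theorem~2.16]{Baus96} and \cite[Section~3]{Else01}.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bail78}
J.-B. Baillon, R. E. Bruck, and S. Reich,
On the asymptotic behavior of nonexpansive mappings and semigroups in
Banach spaces, {\em Houston J. Math.}, vol. 4, pp. 1--9, 1978.

\bibitem{Bart22}
S. Bartz, M. N. Dao, and H. M. Phan,
Conical averagedness and convergence analysis of fixed point algorithms,
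{\em J. Global Optim.}, vol. 82, pp. 351--373, 2022. arXiv:1910.14185.

\bibitem{Baus96}
H. H. Bauschke and J. M. Borwein,
On projection algorithms for solving convex feasibility problems,
{\em SIAM Rev.}, vol. 38, pp. 367--426, 1996.

\bibitem{Livre2}
H. H. Bauschke and P. L. Combettes,
{\em Convex Analysis and Monotone Operator Theory in Hilbert Spaces},
2nd ed. Springer, 2017.

\bibitem{Cegi12}
A. Cegielski,
{\em Iterative Methods for Fixed Point Problems in Hilbert Spaces},
Lecture Notes in Mathematics, vol. 2057. Springer, 2012.

\bibitem{Cegi14}
A. Cegielski and R. Zalas,
Properties of a class of approximately shrinking operators and their
applications, {\em Fixed Point Theory}, vol. 15, pp. 399--426, 2014.

\bibitem{Else01}
P. L. Combettes,
Quasi-Fej\'erian analysis of some optimization algorithms, in:
{\em Inherently Parallel Algorithms in Feasibility and Optimization and
Their Applications}, pp. 115--152. Elsevier, 2001.

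\bibitem{Opti04}
P. L. Combettes,
Solving monotone inclusions via compositions of nonexpansive averaged
operators, {\em Optimization}, vol. 53, pp. 475--504, 2004.

\bibitem{Comb17}
P. L. Combettes and L. E. Glaudin,
Quasi-nonexpansive iterations on the affine hull of orbits: From Mann's
mean value algorithm to inertial methods,
{\em SIAM J. Optim.}, vol. 27, pp. 2356--2380, 2017. arXiv:1704.03563.

\bibitem{Comb15}
P. L. Combettes and I. Yamada,
Compositions and convex combinations of averaged nonexpansive operators,
{\em J. Math. Anal. Appl.}, vol. 425, pp. 55--70, 2015. arXiv:1407.5100.

\bibitem{Glau19}
L. E. Glaudin,
Variable metric algorithms driven by averaged operators, in:
{\em Splitting Algorithms, Modern Operator Theory, and Applications}.
Springer, 2019. arXiv:1807.04027.

\bibitem{Ogur02}
N. Ogura and I. Yamada,
Non-strictly convex minimization over the fixed point set of an
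asymptotically shrinking nonexpansive mapping,
{\em Numer. Funct. Anal. Optim.}, vol. 23, pp. 113--137, 2002.

\bibitem{Opia67}
Z. Opial,
Weak convergence of the sequence of successive approximations for
nonexpansive mappings,
{\em Bull. Amer. Math. Soc.}, vol. 73, pp. 591--597, 1967.

\bibitem{Poly87}
B. T. Polyak,
{\em Introduction to Optimization}. Optimization Software, New York,
1987.

\end{thebibliography}

\end{document}
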